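\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rmq}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}_N}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The optimal rate in the hydrodynamic limit for conservative spin systems with non-convex, inhomogeneous single-site potentials}
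\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Kawasaki dynamics for $N$ real spins on the discrete circle. The single-site potential is a $C^2$-bounded perturbation of a uniformly convex function of arbitrary growth, plus a random and possibly unbounded linear term. We prove that the mean square $H^{-1}$ distance to the hydrodynamic limit is $O(N^{-1})$, uniformly in time, up to an exponentially damped initial error. This order is optimal at every positive time. The initial profile only needs finite free energy, and no entropy bound is imposed on the initial law. For non-convex potentials the best previous rate was $N^{-2/3}$, for perturbations of a quadratic potential without disorder. The main ingredient is a coercivity estimate that holds at every coarse-graining scale, so that the scale can change with time. We also prove that the canonical ensemble satisfies a logarithmic Sobolev inequality whose constant does not depend on the inhomogeneous field, which answers a question of Fathi and Menz.

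\medskip
{\footnotesize\noindent\emph{MSC:} Primary 60K35; secondary 60J60, 82C22.\\
\emph{Keywords:} Hydrodynamic limit; Kawasaki dynamics; logarithmic Sobolev inequality; relative entropy.}
\end{abstract}

\tableofcontents

\section{Introduction and Background}

This paper sharpens the two main results of Fathi and Menz [FM] on continuous spins with conserved mean. These are a logarithmic Sobolev inequality for the canonical ensemble and the hydrodynamic limit of Kawasaki dynamics. In the first we remove the bound on the inhomogeneous field. In the second we find the exact order of the error, under weaker hypotheses.

\subsection{Logarithmic Sobolev inequalities}

\begin{defn}
A probability measure $\mu$ on a Euclidean space satisfies a logarithmic Sobolev inequality (LSI) with constant $C$ if every probability measure $\rho=g\mu$ satisfies
\[
\Ent(\rho|\mu):=\int\log g\,d\rho\ \le\ C\,I(\rho|\mu),\qquad I(\rho|\mu):=\int|\nabla\log g|^2d\rho .
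\]
\end{defn}

For canonical ensembles with a perturbed quadratic potential, an LSI uniform in the system size is due to [LPY]. It was reproved by the two-scale method in [GOVW], and arbitrary linear terms $a_ix_i$ were allowed in [M]. Super-quadratic potentials were treated in [MO]; see also [BM]. In [FM] the two features are combined, with a constant that depends on $\sup_i|a_i|$. It is pointed out there that this dependence may be unnecessary, but that the local Cram\'er theorem behind the proof fails for unbounded fields.

We show that the dependence is indeed unnecessary, and that each site may even have its own potential. We prove a covariance bound valid under all external fields. The passage from such a bound to an LSI is the stochastic localization argument of [E], [CE] and [BBD].

\subsection{Hydrodynamic limits}

The classical proofs of the hydrodynamic limit, [GPV] and [Y], give no rate. The two-scale method of [GOVW] bounds the distance to a mesoscopic evolution. In [FM] it is extended to potentials of polynomial growth with a bounded random field. In both papers the final passage to the limit equation is qualitative.

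A full rate was obtained by Dizdar, Menz, Otto and Wu [DMOW]. They consider perturbed quadratic potentials without disorder and initial entropy $O(N)$, and bound the mean square $H^{-1}$ error on $[0,T]$ by $C(1+T)N^{-2/3}$ plus a multiple of the initial error. To our knowledge this is the best bound available for non-convex potentials. A rate $N^{-1/8}$ in a time-averaged Wasserstein distance, for smooth profiles, is announced in [MM]. The central limit scale, which is $N^{-1}$ for the squared error, has been reached for \emph{uniformly convex} potentials; see [CY], and [AD] for interface models. It has also been reached for exclusion processes, through sharp relative entropy bounds [JM], [LS].

We obtain the rate $N^{-1}$, with a matching lower bound, for a class of models containing those of [FM] and [DMOW]. The proof follows the sum of two functionals: the $H^{-1}$ distance of [GOVW], and the relative entropy of [Y] multiplied by a weight $w(t)$. As in [JM], the entropy production is kept and used to pay for the replacement of local observables. Coarse-graining at scale $\sqrt{w(t)}$ costs $N^{-1}w(t)^{-1/2}$ per unit time. We construct a weight with $w(0)=0$, so that the initial entropy plays no role, and with $w^{-1/2}$ locally integrable, so that the total cost is $O(N^{-1})$.

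Section 2 states the results. Section 3 proves the LSI, Section 4 the coercivity estimate, and Section 5 the hydrodynamic limit. Appendix A contains single-site estimates, and Appendix B lists the classical results that we use.

\bigskip
\noindent{\Large\textbf{Notations}}
\begin{itemize}
\item $x\cdot y$ and $|x|$ are the Euclidean product and norm. On $\R^N$ we also use $\langle x,y\rangle=\frac1N\,x\cdot y$, $\|x\|_q^q=\frac1N\sum|x_i|^q$ and $\|x\|_\infty=\max|x_i|$.
\item $W_2$ is the quadratic Wasserstein distance for $|\cdot|$.
\item The gradient of a density on a hyperplane is taken along that hyperplane.
\item $\E$ is the expectation over the spins, and $\E^a$ the expectation over the random field.
\item $C$ and $c$ are positive constants. Unless stated otherwise, they depend only on the numbers $\lambda,\kappa$ in \eqref{class}. We write $a\asymp b$ if $c\le a/b\le C$.
\end{itemize}

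\section{Framework and Main Results}

\subsection{Microscopic and macroscopic scales}

Fix $\lambda,\kappa>0$. Let $\cP$ be the class of potentials $\psi=\psi_c+\delta\psi$ with $\psi_c,\delta\psi\in C^2(\R)$ and
\begin{equation}\label{class}
\psi_c''\ge\lambda,\qquad |\delta\psi|,\ |\delta\psi'|,\ |\delta\psi''|\le\kappa .
\end{equation}
This class is stable under translations and under the addition of affine or convex quadratic functions. For $\psi_i\in\cP$ set
\[
\Lambda_i(\sigma)=\log\int_\R e^{\sigma x-\psi_i(x)}dx,\qquad m_i=\Lambda_i',\qquad s_i^2=\Lambda_i'',
\]
and let $\varphi_i$ be the Legendre transform of $\Lambda_i$. Then $m_i$ is an increasing bijection of $\R$ with inverse $\varphi_i'$.

Let $N\ge4$ and $\psi_1,\dots,\psi_N\in\cP$. The Hamiltonian is $H(x)=\sum\psi_i(x_i)$. The \emph{canonical ensemble} $\mu$ is the probability measure proportional to $e^{-H}$ on
\[
\X=\Big\{x\in\R^N:\ \sum x_i=0\Big\}.
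\]
Any other mean spin reduces to this one by translating the potentials. The model of [FM] is $\psi_i(x)=\psi(x)+a_ix$.

To a profile $\eta\in\X$ we attach the chemical potential $\sigma_i=\varphi_i'(\eta_i)$ and the \emph{local Gibbs state} $\mu^\eta$, the probability measure proportional to $e^{\sigma\cdot x}\mu$.

Let $(Ax)_i=N^2(2x_i-x_{i-1}-x_{i+1})$, with indices modulo $N$. The eigenvalues of $A$ on $\X$ are
\begin{equation}\label{eigen}
4N^2\sin^2(\pi k/N)\ge16\min(k,N-k)^2,\qquad 1\le k\le N-1 .
\end{equation}
For $x\in\X$ put $\|x\|_{-1}^2=\langle x,A^{-1}x\rangle$, and let $\bar x$ be the function on $\T=\R/\mathbb Z$ equal to $x_i$ on $(\frac{i-1}N,\frac iN]$. The $H^{-1}$ norm of a function of mean zero is the $L^2$ norm of its primitive of mean zero. As shown in [GOVW] and [FM],
\begin{equation}\label{norms}
\|\bar x\|_{H^{-1}}^2\le\|x\|_{-1}^2\le3\|\bar x\|_{H^{-1}}^2 .
\end{equation}

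\subsection{A coercivity estimate}

Fix $\eta\in\X$ and write $s_i=s_i(\sigma_i)$. For a probability measure $\rho=g\mu^\eta$ and $v\in\R^N$, define
\begin{align*}
D(\rho)&=\int\nabla\log g\cdot A\nabla\log g\,d\rho,\\
J(\rho)&=\int\sum_i(x_i-\eta_i)(\psi_i'(x_i)-\sigma_i)\,d\rho-(N-1),\\
R_v(\rho)&=\int\sum_iv_i\big[s_i^2(\psi_i'(x_i)-\sigma_i)-(x_i-\eta_i)\big]d\rho .
\end{align*}
Along the dynamics, $J$ is the dissipation of the $H^{-1}$ distance, It\^o correction included. The quantity $D$ is the dissipation of relative entropy, and $R_v$ is the error term of Yau's method.

\begin{prop}\label{key}
There are constants $C_0$ and $C$ with the following property. For all $w\in(0,1]$ and all $\rho$ with $D(\rho)<\infty$, the number
\[
\cN=J(\rho)+C_0\big(w^{-1/2}+wD(\rho)\big)
\]
satisfies $\cN\ge1$, and
\[
\Ent(\rho|\mu^\eta)\le C\cN,\qquad |R_v(\rho)|\le C\|v\|_\infty\,\cN\quad\text{for all }v\in\R^N .
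\]
\end{prop}

No regularity of $\eta$ or $v$ is required, and the variances $s_i^2$ need not be comparable to each other.

\subsection{Logarithmic Sobolev inequality}

\begin{thm}\label{lsi}
For any number of sites, any mean spin and any potentials $\psi_i\in\cP$, the canonical ensemble satisfies an LSI whose constant depends only on $\lambda$ and $\kappa$. In particular, for $\psi_i(x)=\psi(x)+a_ix$ the constant is uniform over all $a\in\R^N$.
\end{thm}

\subsection{Hydrodynamic limit for Kawasaki dynamics}

Kawasaki dynamics is the diffusion on $\X$ given by
\[
dX_t=-A\nabla H(X_t)\,dt+\sqrt{2A}\,dB_t .
\]
We denote its law by $\rho_t$. We only assume that $\rho_0$ has a finite second moment; it may be a Dirac mass. We first compare $X_t$ with a solution $\eta(t)\in\X$ of the lattice equation
\begin{equation}\label{ode}
\dot\eta=-A\sigma,\qquad\sigma_i=\varphi_i'(\eta_i).
\end{equation}
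Its equilibrium is $\eta_i^*=m_i(\sigma^*)$, where $\sigma^*\in\R$ solves $\sum m_i(\sigma^*)=0$. Set
\[
\cE_0=\frac1N\sum_i\big[\varphi_i(\eta_i(0))-\varphi_i(\eta_i^*)\big],\qquad
L^2=\frac1N\sum_i\frac1{s_i(\sigma^*)^2},\qquad \cK=1+L+\sqrt{\cE_0}.
\]

\begin{thm}\label{quenched}
Let $\psi_1,\dots,\psi_N\in\cP$ and $\Theta(t)=\frac12\E\|X_t-\eta(t)\|_{-1}^2$. For all $t>0$ the following hold.
\begin{itemize}
\item[(i)] $\Theta(t)\le e^{-ct}\Theta(0)+C\cK/N$.
\item[(ii)] $\Ent(\rho_t|\mu^{\eta(t)})\le C\cK^8\min(t,1)^{-4}\,\big(N\Theta(0)+\cK\big)$.
\item[(iii)] Every deterministic $f\in H^{-1}(\T)$ of mean zero satisfies $\E\|\bar X_t-f\|_{H^{-1}}^2\ge c'/N$. Here $c'>0$ depends only on $\lambda$, $\kappa$ and upper bounds for $\cK$, $1/t$ and $N\Theta(0)$.
\end{itemize}
\end{thm}

By (ii), data that are $N^{-1/2}$-close to a profile in $H^{-1}$ have \emph{bounded} entropy relative to the local Gibbs state at each positive time. Compare the $o(N)$ bound of [F].

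Now let $\psi\in\cP$, with associated functions $\Lambda,s,\varphi$, and let $\psi_i(x)=\psi(x)+a_ix$. We assume that $a_1,\dots,a_N$ are independent copies of a random variable $a$ with moments of all orders. Put
\[
\tilde\Lambda(\sigma)=\E^a\Lambda(\sigma-a),\qquad\tilde\varphi(m)=\sup_\sigma\{\sigma m-\tilde\Lambda(\sigma)\}.
\]
Let $\zeta_0$ have mean zero and finite free energy $\tilde\cE=\int_\T\tilde\varphi(\zeta_0)\,d\theta-\tilde\varphi(0)$. Let $\zeta$ be the weak solution, in the sense of (B6) in Appendix B, of
\begin{equation}\label{pde}
\partial_t\zeta=\partial_\theta^2\,\tilde\varphi'(\zeta),\qquad\zeta(0)=\zeta_0 .
\end{equation}
Our main result is the following.

\begin{thm}\label{main}
There are random variables $\mathcal Y_N$, determined by $\psi$, $\zeta_0$ and the field, such that for every realization of the field, every initial law and every $t\ge0$,
\begin{equation}\label{mainbound}
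\E\|\bar X_t-\zeta(t)\|_{H^{-1}}^2\le Ce^{-ct}\,\E\|\bar X_0-\zeta_0\|_{H^{-1}}^2+\frac{\mathcal Y_N}{N}.
\end{equation}
For each $q<\infty$, $\E^a\mathcal Y_N^q$ is bounded in terms of $q$, $\psi$, $\tilde\cE$ and the law of $a$, uniformly in $N$. If $a=0$, one can take $\mathcal Y_N=C(\psi)(1+\tilde\cE)$.
\end{thm}

\begin{rmq}
The order $1/N$ is sharp. In this setting $\cK\le C(\psi,\tilde\cE,\mathrm{law}(a))\,(1+\frac1N\sum a_i^2)$, by \eqref{Kbound} below. So if the initial error is $O(1/N)$, Theorem \ref{quenched}(iii) shows that the error is of exact order $1/N$ at each $t>0$.

By the Borel--Cantelli lemma, $\mathcal Y_N=O(N^\epsilon)$ almost surely for each $\epsilon>0$, however the fields for different $N$ are coupled. When $\psi_c$ has polynomial growth of order $p$, finite free energy means $\zeta_0\in L^p$. Thus Theorem \ref{main} contains the hydrodynamic limit of [FM]. It does not use the growth condition, the bound on the field or the entropy bound assumed there. As in [FM] and [DMOW], the expectation is taken at fixed time. We have not tried to optimize the moment assumption on $a$.
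\end{rmq}

\section{Proof of Theorem \ref{lsi}}

In this section and the next we use centered variables. Let $n\ge1$, and let $U_1,\dots,U_n\in\cP$ be such that $e^{-U_i}$ is a probability density of mean zero and variance $s_i^2$. Let $\nu$ be the product of these laws, and put
\[
U'=(U_i'(z_i))_i,\qquad S=\sum z_i,\qquad\Sigma^2=\sum s_i^2 .
\]
Let $p$ be the density of $S$ under $\nu$, and let $\nu_r=\nu(\cdot\,|S=r)$. Every canonical ensemble is a translate of such a measure $\nu_0$: tilt all sites by a common $\sigma$, chosen so that the vector of means lies on the hyperplane.

The Stein kernels are
\[
\tau_i(z)=e^{U_i(z)}\int_z^\infty ue^{-U_i(u)}du .
\]
They satisfy $\tau_iU_i'-\tau_i'=z$ and have mean $s_i^2$. We write $\tau=(\tau_i(z_i))_i$ and $T=\sum\tau_i(z_i)$. For a vector field $\beta$, set $\nabla^*\beta=\beta\cdot U'-\dive\beta$. Thus $\nabla^*\tau=S$. The next lemma is proved in Appendix A.

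\begin{lem}\label{site}
(i) $s_i\le C$ and $e^{-U_i(z)}\le Cs_i^{-1}e^{-c|z|/s_i}$.

(ii) $0<\tau_i(z)\le C\min(1,\,s_i^2+s_i|z|)$ and $|\tau_i'(z)|\le C(s_i+|z|)$.

(iii) For every $\psi_i\in\cP$ we have $|\Lambda_i'''|\le Cs_i^3$. Hence $1/s_i$ and $\log s_i$ are $C$-Lipschitz functions of $\sigma$. The probability measures proportional to $e^{\sigma x-\psi_i}$ and $e^{\sigma'x-\psi_i}$ are at $W_2$ distance at most $C|m_i(\sigma)-m_i(\sigma')|$.
\end{lem}

Call a set of sites \emph{light} if its variances add up to at most $\Sigma^2/2$. The sites can be split into one site $i_*$ and two light sets. Indeed, take $i_*$ of maximal variance, and put the other sites one by one into the set that currently has the smaller total. The two totals then differ by at most $s_{i_*}^2$, so both sets are light.

The next lemma replaces the local central limit theorem. It remains true when a few sites carry all the variance.

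\begin{lem}\label{sums}
(i) $\sup p\le C/\Sigma$ and $p(0)\ge c/\Sigma$.

(ii) On a light set, the marginal of $\nu_0$ is at most $C$ times that of $\nu$.

(iii) $\int(u\cdot z)^4d\nu_0\le C\big(\sum u_i^2s_i^2\big)^2$ for all $u\in\R^n$.

(iv) The probability measure $\tilde\nu$ proportional to $T\nu_0$ has mean zero, and its density has norm at most $C$ in $L^2(\nu_0)$.
\end{lem}

\begin{proof}
The upper bound in (i) follows from (B3) and Lemma \ref{site}(i). The divergence theorem on $\{S>0\}$ gives, for affine $f$,
\begin{equation}\label{stein}
p(0)\int Tf\,d\nu_0=\int_{\{S>0\}}(Sf-\tau\cdot\nabla f)\,d\nu .
\end{equation}
(For $f=1$ this is a form of the density formula of [NV].) Since $\int S^4d\nu\le C\Sigma^4$, H\"older's inequality gives $\int S_+d\nu\ge c\Sigma$. Take $f=1$ and use Lemma \ref{site}(ii). For every $k\ge1$ we get
\[
c\Sigma\le Ck\Sigma^2p(0)+C\sum_is_i\,p(0)\int|z_i|1_{\{|z_i|>ks_i\}}d\nu_0 .
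\]
The $i$-th term equals $s_i\int_{|z|>ks_i}|z|e^{-U_i(z)}\,\pi_i(dz)$, where $\pi_i$ is the law of $-\sum_{j\ne i}z_j$ under $\nu$. If $s_i^2\le\Sigma^2/2$, then $\pi_i$ has density at most $C/\Sigma$. Otherwise we bound the integrand by its supremum. In both cases the term is at most $Ce^{-ck}s_i^2/\Sigma$. Thus $c\Sigma\le Ck\Sigma^2p(0)+Ce^{-ck}\Sigma$, and a large fixed $k$ proves (i).

The ratio of the two marginals in (ii) is a value of the density of the sum over the complementary set, divided by $p(0)$. It is bounded by (i).

For (iii), split $u\cdot z$ into the two light sets and the site $i_*$, and apply (ii). If $\{i_*\}$ is not light, then $\Sigma^2\le2s_{i_*}^2$. In that case we write $z_{i_*}=-\sum_{j\ne i_*}z_j$ and apply (ii) again.

For (iv), take $f=z_i$ in \eqref{stein}. The right side is $\int(z_iS_+-\tau_i1_{\{S>0\}})d\nu$, which vanishes by integration by parts in $z_i$. Moreover $\int Td\nu_0\ge c\Sigma^2$ by \eqref{stein} and (i), while $\|T\|_{L^2(\nu_0)}\le C\Sigma^2$ by (iii) and Lemma \ref{site}(ii).
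\end{proof}

\begin{proof}[Proof of Theorem \ref{lsi}]
For $t\ge0$ and any vector $y$, let $\mu_{t,y}$ be the probability measure proportional to $e^{y\cdot x-t|x|^2/2}\mu$. It is a canonical ensemble with potentials in $\cP$, so its covariance matrix is at most $C$ by Lemma \ref{sums}(iii). As this holds for all $y$, the centered logarithmic Laplace transform of $\mu_{t,y}$ at $u$ is at most $C|u|^2$. By the entropy inequality, every probability measure $\pi$ satisfies
\begin{equation}\label{stab}
|\operatorname{mean}(\pi)-\operatorname{mean}(\mu_{t,y})|^2\le C\Ent(\pi|\mu_{t,y}).
\end{equation}

We conclude as in [CE] and [BBD]. Let $\rho=g\mu$, where we may take $g$ smooth and bounded above and below. Let $X$ have law $\rho$, and let $Y_t=tX+B_t$, with $B$ an independent Brownian motion along the hyperplane. Given $(Y_r)_{r\le t}$, the law $\pi_t$ of $X$ is proportional to $g\mu_{t,Y_t}$. Put $h(t)=\E\Ent(\pi_t|\mu_{t,Y_t})$. The chain rule for entropy and Girsanov's formula give
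\[
\Ent(\rho|\mu)=h(t)+\frac12\int_0^t\E|\operatorname{mean}(\pi_r)-\operatorname{mean}(\mu_{r,Y_r})|^2dr .
\]
By \eqref{stab} we have $h'\ge-Ch$, so $\Ent(\rho|\mu)\le e^{C\kappa}h(\kappa)$. The potential of $\mu_{\kappa,y}$ has Hessian at least $\lambda$. By (B1), $h(\kappa)\le C\,\E\int|\nabla\log g|^2d\pi_\kappa=C\,I(\rho|\mu)$.
\end{proof}

By (B1) and (B2), Talagrand's inequality now holds with a uniform constant for $\nu$, for each $\nu_r$, and for products of such measures.

\section{Proof of Proposition \ref{key}}

We first prove two lemmas about a single block of $n$ sites. The first is an equivalence of ensembles whose error does not grow with $n$.

\begin{lem}\label{ensembles}
$W_2(\nu_0,\nu)\le C$.
\end{lem}

\begin{proof}
Let $\Phi_t$ be the flow of the bounded vector field $\tau$. Each $\tau_i$ is positive, so $S$ increases from $-\infty$ to $+\infty$ along every trajectory. Hence each $z$ with $S(z)>0$ is uniquely of the form $\Phi_t(z^0)$ with $S(z^0)=0$ and $t>0$. Since $\nabla^*\tau=S$, Liouville's formula shows that in these coordinates
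\[
\nu(dz)=p(0)\,T(z^0)\exp\Big(-\int_0^tS(\Phi_uz^0)\,du\Big)\,\nu_0(dz^0)\,dt .
\]
Let $z$ have the law proportional to $S_+\nu$. Integrating in $t$ shows that $z^0$ has law $\tilde\nu$. An integration by parts in $t$ gives
\[
\E\,t=\frac{\nu(S>0)}{\int S_+d\nu}\le\frac C\Sigma .
\]
Also $\E S(z)\le C\Sigma$. The coordinates of $z-z^0$ lie in $[0,Ct]$ and add up to $S(z)$, so $|z-z^0|^2\le CtS(z)$. By Markov's inequality, $|z-z^0|\le C$ on an event of probability at least $1/2$.

Condition on this event. The laws of $z$ and $z^0$ then have densities bounded in $L^2(\nu)$ and $L^2(\nu_0)$ respectively, by Lemma \ref{sums}(iv) for the second. Their relative entropies are therefore bounded. Talagrand's inequality for $\nu$ and for $\nu_0$ completes the proof.
\end{proof}

Call a probability measure $\rho=g\nu_r$ \emph{regular} if $\sqrt g$ is Lipschitz with compact support. For such $\rho$, write $I(\rho)=I(\rho|\nu_r)$ and define the mean force
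\[
Q(\rho)=\int e\cdot U'\,d\rho,\qquad e=(1/n,\dots,1/n).
\]
Let $\pi$ be a probability measure on $\{S=r'\}$ with bounded density with respect to $\nu_{r'}$. Let $z\mapsto z+\Delta(z)$ be the optimal map from $\rho$ to $\pi$. The normal component of $\Delta$ is $(r'-r)e$. Apply (B4) to the tangential component, and Taylor's formula to each $U_i$. This gives the following version of the inequality underlying the HWI inequality of [OV] and [Co]:
\begin{multline}\label{tangent}
\Ent(\pi|\nu_{r'})+(r-r')Q(\rho)\ge\Ent(\rho|\nu_r)+\log\frac{p(r')}{p(r)}+\int\Delta\cdot\nabla\log g\,d\rho\\
+\int\sum_i\Big[\frac\lambda2\Delta_i^2-\kappa\min(\Delta_i^2,2|\Delta_i|)\Big]d\rho .
\end{multline}
When $n=1$, the measures are Dirac masses, $I(\rho)=0$, and \eqref{tangent} is just Taylor's formula.

The second lemma takes over the roles that the covariance estimate and the convexity of the coarse-grained Hamiltonian play in [FM].

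\begin{lem}\label{fiber}
There is a constant $C_2$ such that, for every $r$ and every regular $\rho$ on $\{S=r\}$, the number $q(\rho)=rQ(\rho)+C_2(1+I(\rho))$ satisfies
\begin{align}
1+I(\rho)+W_2^2(\rho,\nu)&\le Cq(\rho),\label{f1}\\
|y\,Q(\rho)|&\le C\big(q(\rho)+y^2/\Sigma^2\big)\qquad\text{whenever }|y|\le5\Sigma^2 .\label{f2}
\end{align}
\end{lem}

\begin{proof}
We write $Q=Q(\rho)$ and $I=I(\rho)$. For $\sigma\in\R$, let $\nu^{(\sigma)}$ be the probability measure proportional to $e^{\sigma S}\nu$, and let $r(\sigma)$ be the mean of $S$ under it. By Lemma \ref{site}(iii),
\begin{equation}\label{capacity}
r(\sigma)-r(\sigma')\asymp\Sigma^2(\sigma-\sigma')
\end{equation}
when $\sigma,\sigma'$ lie in an interval $[-C,C]$. Choose $\sigma$ with $r=r(\sigma)$. Let $\sigma'$ be arbitrary, and put $r'=r(\sigma')$.

\smallskip
\textbf{Step 1}: \emph{An approximate monotonicity.} We claim that
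\begin{equation}\label{mono}
(r-r')(Q-\sigma')\ge cW_2^2(\rho,\nu_{r'})-C_1(1+I)-C_1|r-r'|\min(|\sigma-\sigma'|,1).
\end{equation}
Use \eqref{tangent} with $\pi=\nu_{r'}$. By Lemma \ref{sums}(i), the density of $S$ under $\nu^{(\sigma')}$ is at $r'$ at least $c$ times its maximum. Hence
\[
\log\frac{p(r')}{p(r)}\ge\sigma'(r-r')-C .
\]
We have $\kappa\min(u^2,2|u|)\le\frac\lambda4u^2+C\min(u^2,1)$. So, by Young's inequality, the last two terms of \eqref{tangent} add up to at least
\[
\frac\lambda8W_2^2(\rho,\nu_{r'})-CI-C\int\sum_i\min(\Delta_i^2,1)\,d\rho .
\]
Let $d=\operatorname{mean}(\nu^{(\sigma')})-\operatorname{mean}(\nu^{(\sigma)})$. Then
\[
\sum\min(\Delta_i^2,1)\le2|\Delta-d|^2+2\sum\min(d_i^2,1).
\]
Optimal maps commute with translations. Therefore $\|\Delta-d\|_{L^2(\rho)}$ is the $W_2$ distance between $\nu_{r'}$ and the translate $\rho+d$. It is at most
\[
W_2(\rho,\nu_r)+W_2(\nu_r,\nu^{(\sigma)})+W_2(\nu^{(\sigma)}+d,\nu^{(\sigma')})+W_2(\nu^{(\sigma')},\nu_{r'}).
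\]
The first term is at most $C\sqrt I$ by Theorem \ref{lsi} and (B2). The second and fourth are bounded by Lemma \ref{ensembles}. The third compares two product measures with equal means and bounded variances, so its square is at most $C\sum\min(d_i^2,1)$ by Lemma \ref{site}(iii). Finally, the $d_i$ have a common sign, add up to $r'-r$, and satisfy $|d_i|\le C|\sigma-\sigma'|$. Hence $\sum\min(d_i^2,1)\le C|r-r'|\min(|\sigma-\sigma'|,1)$, and \eqref{mono} follows.

\smallskip
\textbf{Step 2}: \emph{Proof of \eqref{f1}.} Suppose $\sigma>0$, and put $\sigma_0=C_1+1$. Choose $\sigma'=\sigma-\sigma/(2\sigma_0)$ if $\sigma\le2\sigma_0$, and $\sigma'=\sigma_0$ otherwise. In both cases $r-r'\ge cr$ by \eqref{capacity}, and \eqref{mono} gives $Q\ge\frac12\min(\sigma,1)-C(1+I)/r$. The case $\sigma<0$ is symmetric. So in all cases
\begin{equation}\label{gain}
rQ+C(1+I)\ge\tfrac12|r|\min(|\sigma|,1).
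\end{equation}
Now apply \eqref{mono} with $\sigma'=0$, and bound its last term by \eqref{gain}. Together with Lemma \ref{ensembles}, this gives \eqref{f1} for $C_2$ large. It also gives $|r|\min(|\sigma|,1)+|rQ|\le Cq(\rho)$.

\smallskip
\textbf{Step 3}: \emph{Proof of \eqref{f2}.} If $|\sigma|\ge1$, then $|y|\le C|r|$ by \eqref{capacity}, and we are done. If $|\sigma|\le1$ and $y\ne0$, apply \eqref{mono} with $\sigma'=\sigma\pm|y|/(5\Sigma^2)$. Then $|r-r'|\asymp|y|$, and the two choices of sign give
\[
|Q|\le|\sigma|+C|y|/\Sigma^2+C(1+I)/|y| .
\]
Multiply by $|y|$, and use $|y\sigma|\le y^2/\Sigma^2+\Sigma^2\sigma^2\le y^2/\Sigma^2+C|r\sigma|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Put $z=x-\eta$ and $U_i(z_i)=\psi_i(x_i)-\sigma_ix_i+\Lambda_i(\sigma_i)$. Then $\mu^\eta$ becomes $\nu_0$, with $n=N$. In this proof $\E$ is the expectation under $\rho$, and
\[
J=\E[z\cdot U']-(N-1)=\E[z\cdot\nabla\log g].
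\]
We may assume that $\rho$ is regular. Indeed, this integration by parts and \eqref{class} give
\begin{equation}\label{integrable}
\int\big(|z|^2+|U'|+|z\cdot U'|\big)h^2\,d\nu_0\le C(N,U)\,\|h\|_{H^1(\nu_0)}^2 .
\end{equation}
So $J$, $R_v$ and $D$ are continuous functions of $\sqrt g\in H^1(\nu_0)$, and the entropy is lower semicontinuous.

\smallskip
\textbf{Step 1}: \emph{Blocks.} Cut the lattice into $M=\min(N,\lceil w^{-1/2}\rceil)$ intervals $B$ whose sizes differ by at most one. Then $M\le2w^{-1/2}$, and each block either is a single site or has $|B|\le2N\sqrt w$. We write $S_B,\Sigma_B,T_B,e_B,\nu^B,\nu^B_r$ for the objects attached to $B$.

Let $\rho_B$ be the conditional law of $(z_i)_{i\in B}$ given the other spins. It is a regular measure on a fiber of $S_B$. By the discrete Poincar\'e inequality in each block,
\[
\mathcal I:=\sum_B\E I(\rho_B)\le CwD .
\]
Put
\[
\cQ=\sum_B\E\,q(\rho_B)=\sum_B\E[S_B\,e_B\cdot U']+C_2(M+\mathcal I).
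\]
By \eqref{f1}, $M+\mathcal I\le C\cQ$. We claim that
\begin{equation}\label{W2}
W_2^2(\rho,\nu)\le C\cQ .
\end{equation}
Condition $\rho$ on all the block sums. By the tensorized LSI and (B2), the squared distance from this conditional law to $\bigotimes_B\nu^B_{S_B}$ has mean at most $C\mathcal I$. Moreover, by \eqref{f1},
\[
W_2^2(\nu^B_{S_B},\nu^B)\le2W_2^2(\nu^B_{S_B},\rho_B)+2W_2^2(\rho_B,\nu^B)\le Cq(\rho_B).
\]
Summing over blocks and using the convexity of $W_2^2$ proves \eqref{W2}. Fix an optimal coupling $(z,z')$ of $\rho$ and $\nu$, and put $\cW_B=\E\sum_{i\in B}(z_i-z_i')^2$. Then $\sum_B\cW_B\le C\cQ$.

We shall use the following estimate twice. For each $B$, let $\beta^B$ be a $C^1$ vector field whose coordinates vanish outside $B$ and add up to zero. Put $P_B=|B|^{-1}\max_k\E(\sum_{i\le k}\beta^B_i)^2$. We have $\E\nabla^*\beta^B=\E[\beta^B\cdot\nabla\log g]$. Summation by parts and the Cauchy--Schwarz inequality give
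\begin{equation}\label{sbp}
\sum_B|\E\nabla^*\beta^B|\le2\Big(wD\sum_BP_B\Big)^{1/2}.
\end{equation}

\smallskip
\textbf{Step 2}: \emph{Lower bound on $J$.} Take $\beta^B=z1_B-S_Be_B$. Its divergence is $|B|-1$, so
\[
\sum_B\E[S_B\,e_B\cdot U']=J+M-1-\sum_B\E\nabla^*\beta^B .
\]
Each partial sum of $\beta^B$ has the form $u\cdot z$, with $u$ supported in $B$ and $|u|^2\le|B|$. Comparing $z$ with $z'$ gives $P_B\le C(1+\cW_B)$. Hence
\[
\cQ\le J+C(M+wD)+C\sqrt{wD\,\cQ}.
\]
By Young's inequality we can choose $C_0$ such that
\begin{equation}\label{QN}
\tfrac12\cQ+w^{-1/2}+wD\le\cN .
\end{equation}
In particular $\cN\ge1$.

\smallskip
\textbf{Step 3}: \emph{The entropy.} We apply \eqref{tangent} on the whole lattice, with a random target that is concentrated in $H^{-1}$. Let $Z$ have law $\tilde\nu$. By Lemma \ref{sums}(iii) and (iv), $Z$ has mean zero and covariance at most $C$, and $\Ent(\tilde\nu|\nu_0)\le C$. Let $\gamma$ be an independent standard Gaussian vector in $\X$. Set
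\[
Y=Z+\sqrt{wA}\,\gamma,\qquad\hat Z=(1+wA)^{-1}Y,
\]
and let $\pi_Y$ be the law of $Z$ given $Y$. Write $\E'$ for the expectation over $(Z,\gamma)$.

The number $\E'\Ent(\pi_Y|\nu_0)-\Ent(\tilde\nu|\nu_0)$ is the mutual information of $Z$ and $Y$. Gaussian laws maximize differential entropy at given covariance, so \eqref{eigen} gives
\[
\E'\Ent(\pi_Y|\nu_0)\le C+\tfrac12\log\det\big(1+C(wA)^{-1}\big)\le Cw^{-1/2}.
\]
Since $Z-\hat Z=(1+wA)^{-1}(wAZ-\sqrt{wA}\,\gamma)$, we also have
\[
\E'\big[(Z-\hat Z)\cdot A^{-1}(Z-\hat Z)\big]\le Cw\tr(1+wA)^{-1}\le Cw^{1/2}.
\]
Take $r=r'=0$ and $\pi=\pi_Y$ in \eqref{tangent}, and write $-\Delta=z-\hat Z-(z+\Delta-\hat Z)$. We get
\begin{multline*}
\Ent(\rho|\nu_0)\le\Ent(\pi_Y|\nu_0)+\kappa W_2^2(\rho,\pi_Y)+J-\hat Z\cdot\E\nabla\log g\\
+\Big(D\int(u-\hat Z)\cdot A^{-1}(u-\hat Z)\,\pi_Y(du)\Big)^{1/2}.
\end{multline*}
Now apply $\E'$. The term linear in $\hat Z$ vanishes because $\tilde\nu$ has mean zero. The last term contributes at most $Cw^{1/4}D^{1/2}\le C(w^{-1/2}+wD)$. By \eqref{W2}, Lemma \ref{ensembles} and Talagrand's inequality, $\E'W_2^2(\rho,\pi_Y)\le C(\cQ+w^{-1/2})$. With \eqref{QN}, this proves $\Ent(\rho|\nu_0)\le C\cN$.

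\smallskip
\textbf{Step 4}: \emph{Fluctuations of block sums.} Let $\Gamma_B(u)=\min(u^2/\Sigma_B^2,|u|)$. Suppose that the functions $f_i(z_i)$ have mean zero under $\nu$ and satisfy $|f_i|\le C(s_i+|z_i|)$. We claim that
\begin{equation}\label{conc}
\sum_B\E\,\Gamma_B\Big(\sum_{i\in B}f_i\Big)\le C\cN .
\end{equation}
Since $\Gamma_B(u_1+u_2+u_3)\le9\sum\Gamma_B(u_k)$, we may treat separately the site $i_*$ and the two light sets of the whole lattice. The site $i_*$ contributes at most $\E|f_{i_*}|\le C(1+W_2(\rho,\nu))\le C\cN$.

Let $\mathcal S$ be a light set. By Lemma \ref{site}(i) and Bernstein's inequality, $\int\exp\big(c\,\Gamma_B(\sum_{B\cap\mathcal S}f_i)\big)d\nu\le2$ for each $B$. The blocks are independent under $\nu$. Lemma \ref{sums}(ii) and the entropy inequality therefore give
\[
c\sum_B\E\,\Gamma_B\Big(\sum_{B\cap\mathcal S}f_i\Big)\le\Ent(\rho|\nu_0)+C+M\log2 .
\]
This proves \eqref{conc}.

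\smallskip
\textbf{Step 5}: \emph{The term $R_v$.} Assume $\|v\|_\infty\le1$. Fix a smooth $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,2]$ and to $0$ on $[3,\infty)$. Call $B$ \emph{large} if $\Sigma_B\ge1$. Put $\chi_B=\chi(T_B/\Sigma_B^2)$ for large blocks, and $\chi_B=0$ for the others. Define a vector field $\alpha^B$, with coordinates in $B$, by
\[
\alpha^B_i=v_i(s_i^2-\chi_B\tau_i),\qquad\text{and let}\quad\bar\alpha_B=\sum_{i\in B}\alpha_i^B .
\]
Using $\tau_iU_i'-\tau_i'=z_i$, we find
\begin{multline}\label{decomp}
\sum_{i\in B}v_i(s_i^2U_i'-z_i)=\nabla^*(\alpha^B-\bar\alpha_Be_B)+\bar\alpha_B\,e_B\cdot U'\\
-(1-\chi_B)\sum_{i\in B}v_iz_i-\Big(e_B\cdot\nabla\bar\alpha_B+\sum_{i\in B}v_i\tau_i\partial_i\chi_B\Big).
\end{multline}
We show that each of the four terms, after taking expectations and summing over $B$, is at most $C\cN$ in absolute value.

\emph{First term.} All partial sums of $\alpha^B$ are bounded by $4\Sigma_B^2$. On the event $\chi_B\ne1$ we have
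\begin{equation}\label{bad}
\Sigma_B^2\le1+\Gamma_B(T_B-\Sigma_B^2).
\end{equation}
Considering the cases $\chi_B=1$ and $\chi_B\neq1$, we get
\[
\Sigma_B^{-2}\Big(\sum_{i\le k}\alpha_i^B\Big)^2\le C\Big[1+\Gamma_B(T_B-\Sigma_B^2)+\Gamma_B\Big(\sum_{i\in B,\,i\le k}v_i(s_i^2-\tau_i)\Big)\Big].
\]
Apply \eqref{conc}, choosing in each block the index $k$ that maximizes the expectation. This gives
\begin{equation}\label{partial}
\sum_B\Sigma_B^{-2}\max_k\E\Big(\sum_{i\le k}\alpha_i^B\Big)^2\le C\cN .
\end{equation}
Since $\Sigma_B^2\le C|B|$, the first term is controlled by \eqref{sbp} and \eqref{QN}.

\emph{Third term.} Use $|u|\le\Gamma_B(u)+\Sigma_B^2$, then \eqref{bad} and \eqref{conc}.

\emph{Fourth term.} It vanishes unless $B$ is large. For large blocks, $|\partial_i\bar\alpha_B|\le C|\tau_i'|$ and $|\partial_i\chi_B|\le C|\tau_i'|/\Sigma_B^2$. By Lemma \ref{site}(ii),
\begin{equation}\label{grad}
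\E\Big[\frac{|\nabla\bar\alpha_B|^2}{\Sigma_B^2}+\sum_{i\in B}\tau_i|\partial_i\chi_B|\Big]\le\frac C{\Sigma_B^2}\,\E\sum_{i\in B}(s_i^2+z_i^2)\le C(1+\cW_B).
\end{equation}
This suffices, because $|e_B|\le C/\Sigma_B$.

\emph{Second term.} If $B$ is not large, $\bar\alpha_B$ is a constant with $|\bar\alpha_B|\le\Sigma_B^2\le1$. Then \eqref{f2} bounds the term by $C\,\E q(\rho_B)$.

If $B$ is large, we condition on a noisy observation of $\bar\alpha_B$. Let $\vartheta$ be independent of $z$, with density $\cos^2(\pi u/2)$ on $[-1,1]$. Put $y=\bar\alpha_B+\Sigma_B\vartheta$, so that $|y|\le5\Sigma_B^2$. Let $\rho_{B,y}$ be the law of the spins in $B$ given $y$ and the other spins. It is regular. Since $\vartheta$ has Fisher information $\pi^2$,
\[
\E I(\rho_{B,y})\le\E I(\rho_B)+\pi^2\Sigma_B^{-2}\,\E|\nabla\bar\alpha_B|^2 .
\]
Also $\E[S_BQ(\rho_{B,y})]=\E[S_BQ(\rho_B)]$. By \eqref{grad}, it follows that $\E q(\rho_{B,y})\le\E q(\rho_B)+C(1+\cW_B)$. As $\vartheta$ has mean zero, \eqref{f2} gives
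\[
|\E[\bar\alpha_B\,e_B\cdot U']|=|\E[y\,Q(\rho_{B,y})]|\le C\big(\E q(\rho_B)+1+\cW_B+\Sigma_B^{-2}\E\bar\alpha_B^2\big).
\]
The sum over $B$ is at most $C\cN$, by \eqref{QN} and \eqref{partial}.
\end{proof}

\section{Proof of the hydrodynamic limit}

Theorems \ref{quenched} and \ref{main} are proved in Sections 5.1 and 5.2. They rely on three facts about the lattice equation, in which the spins play no part. These are proved in Sections 5.3 to 5.5.

\subsection{Proof of Theorem \ref{quenched}}

For a solution of \eqref{ode}, put $s_i=s_i(\sigma_i(t))$ and $v=\dot\sigma$, so that $\dot\eta_i=s_i^2v_i$. Let
\[
G=\langle\sigma,A\sigma\rangle,\qquad F=\frac1N\sum s_i^2v_i^2,\qquad b=\|v\|_\infty .
\]

\begin{lem}\label{energy}
The solution is global. It satisfies $\|\sigma-\sigma^*\|_\infty^2\le G\le\cE_0/t$ and $\|\dot\eta\|_2^2\le CF$. Moreover
\[
\int_0^\infty G\,dt\le\cE_0,\qquad\int_0^\infty2tF\,dt\le\cE_0,\qquad\int_1^\infty\sqrt F\,dt\le C\sqrt{\cE_0}.
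\]
\end{lem}

\begin{proof}
The free energy $\frac1N\sum\varphi_i(\eta_i)$ is coercive and has derivative $-G$. Also $G'=-2F$. This gives global existence, the bound $G\le\cE_0/t$ and the first two integrals. The range of $\sigma$ has length at most $\sqrt G$, and $\min\sigma_i\le\sigma^*\le\max\sigma_i$ because $\sum m_i(\sigma_i)=\sum m_i(\sigma^*)$. Finally, $G=\|\dot\eta\|_{-1}^2\le\|\dot\eta\|_2^2\le CF$. So $G$ decays exponentially, and $\int_k^{k+1}F\le G(k)\le C\cE_0e^{-ck}$ for $k\ge1$.
\end{proof}

By Lemma \ref{site}(iii), we also have
\begin{equation}\label{stiff}
\|1/s\|_2\le L+C\sqrt G .
\end{equation}

\begin{lem}\label{weight}
There is a $C^1$ function $\omega$ on $[0,\infty)$ such that, for all $t>0$ and $k\ge0$,
\[
0<\omega\le\min(t,1),\qquad\omega'\le1,\qquad\omega b\le C,
\]
\[
\int_k^{k+1}\omega^{-1/2}dt\le C\cK,\qquad\frac1{\omega(t)}\le\frac{C\cK^8}{\min(t,1)^4}.
\]
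\end{lem}

\begin{proof}[Proof of Theorem \ref{quenched}]
\textbf{Step 1}: \emph{Two time derivatives.} Let $h(t)=\Ent(\rho_t|\mu^{\eta(t)})$, and let $J,D,R_v$ refer to the profile $\eta(t)$. By (B5) and \eqref{integrable}, the quantities below are locally absolutely continuous on $(0,\infty)$. It\^o's formula gives $N\Theta'=-J(\rho_t)$.

Next, write $z=X_t-\eta$ and $U'=\nabla H(X_t)-\sigma$. We have
\[
h=\Ent(\rho_t|\mu)-\sigma\cdot\E X_t+\log\int e^{\sigma\cdot x}d\mu .
\]
The derivatives of the three terms on the right, with their signs, are
\[
-D-2A\sigma\cdot\E U'-\sigma\cdot A\sigma,\qquad-v\cdot\E X_t+A\sigma\cdot(\E U'+\sigma),\qquad v\cdot\int x\,d\mu^\eta .
\]
Since $\dot\eta\in\X$, an integration by parts gives $\int\dot\eta\cdot(\nabla H-\sigma)\,d\mu^\eta=0$. Thus $R_v(\mu^\eta)=-v\cdot\int(x-\eta)\,d\mu^\eta$. Using $-(A\sigma)_i=s_i^2v_i$, we obtain
\[
h'=-D(\rho_t)+R_v(\rho_t)-R_v(\mu^\eta).
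\]
As $J(\mu^\eta)=D(\mu^\eta)=0$, Proposition \ref{key} with $w=1$ gives $|R_v(\mu^\eta)|\le Cb$.

\smallskip
\textbf{Step 2}: \emph{The Lyapunov functional.} Let $w=\epsilon\omega$, with a small constant $\epsilon$, and let
\[
\cL=N\Theta+C_0\,w\,h .
\]
Apply Proposition \ref{key} to $\rho_t$ with this $w$. Since $w'\le\epsilon$ and $wb\le C\epsilon$,
\[
\cL'=-\cN+C_0w^{-1/2}+C_0w'h+C_0w\big(R_v(\rho_t)-R_v(\mu^\eta)\big)\le-(1-C\epsilon)\cN+C_0w^{-1/2}.
\]
Fix $\epsilon$ with $C\epsilon\le1/2$. By Lemma \ref{sums}(iii), \eqref{eigen} and Talagrand's inequality,
\[
N\Theta\le CW_2^2(\rho_t,\mu^\eta)+C\tr A^{-1}\le C(h+1).
\]
Hence $\cL\le C\cN$, and
\[
\cL'\le-c\cL+C\omega^{-1/2}.
\]
By (B5), $th(t)\to0$ as $t\to0$. Since $\omega\le t$, it follows that $\cL(0+)=N\Theta(0)$. Gronwall's lemma and Lemma \ref{weight} give
\[
\cL(t)\le e^{-ct}N\Theta(0)+C\cK .
\]
This proves (i). With the lower bound on $\omega$, it also proves (ii).

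\smallskip
\textbf{Step 3}: \emph{The lower bound.} Cut the lattice into two nearly equal intervals. One of them is light for the variances $s_i^2$ at time $t$. Let $\phi$ be the $1$-Lipschitz tent function on the corresponding arc of $\T$, and write $\int\phi\,\bar x\,d\theta=\sum\phi_ix_i$. By the Cauchy--Schwarz inequality,
\[
c\le\sum\phi_i\le\Big(\sum\phi_i^2s_i^2\Big)^{1/2}\sqrt N\,\|1/s\|_2 .
\]
By (B3) and Lemma \ref{sums}(ii), the density of $\sum\phi_ix_i$ under $\mu^{\eta(t)}$ is therefore at most $C\sqrt N\|1/s\|_2$. Consider the event
\[
\Omega=\Big\{\Big|\int\phi\,(\bar x-f)\Big|\le\delta N^{-1/2}\Big\}.
\]
By \eqref{stiff}, $\mu^{\eta(t)}(\Omega)\le C\delta\cK(1+t^{-1/2})$. The entropy inequality gives
\[
\rho_t(\Omega)\le\frac{h(t)+\log2}{\log(1/\mu^{\eta(t)}(\Omega))}.
\]
By (ii), this is at most $1/2$ for some $\delta>0$ depending only on the quantities listed in (iii). Outside $\Omega$ we have $\|\bar x-f\|_{H^{-1}}\ge\delta N^{-1/2}$.
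\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $\mathsf h_i$ be the piecewise linear function on $\T$ equal to $1$ at $i/N$ and to $0$ at the other nodes. Put $\hat\zeta_i=N\int\mathsf h_i\,\zeta\,d\theta$, so that $\hat\zeta\in\X$. Let $\eta$ solve \eqref{ode}, and let $\xi$ solve the averaged lattice equation
\[
\dot\xi=-A\varsigma,\qquad\varsigma_i=\tilde\varphi'(\xi_i),\qquad\text{with}\quad\eta(0)=\xi(0)=\hat\zeta(0).
\]
Lemma \ref{energy} applies to $\xi$, since its proof only uses that $\tilde\Lambda'$ is onto and $0<\tilde\Lambda''\le C$. We write $\tilde G$, $\tilde F$ and $\varsigma^*=\tilde\varphi'(0)$ for the corresponding quantities. By Jensen's inequality, the initial energy of $\xi$ is at most $\tilde\cE$.

\begin{prop}\label{discr}
$\sup_{t\ge0}\|\bar\xi(t)-\zeta(t)\|_{H^{-1}}^2\le C\tilde\cE/N$.
\end{prop}

\begin{prop}\label{averaging}
Every moment of $N\sup_{t\ge0}\|\eta(t)-\xi(t)\|_{-1}^2$ is bounded uniformly in $N$, in terms of $\psi$, $\tilde\cE$ and the law of $a$.
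\end{prop}

We also need the bound
\begin{equation}\label{Kbound}
\cE_0+|\sigma^*|+\cK\le C\mathsf a,\qquad\mathsf a:=1+\frac1N\sum a_i^2,
\end{equation}
in which $C$ depends on $\psi$, $\tilde\cE$ and the law of $a$. To prove it, note that $0\le\tilde\Lambda-\Lambda(\cdot-\E^aa)\le C$, because $0<\Lambda''\le C$. Hence $\tilde\varphi(m)-\varphi(m)-m\,\E^aa$ is bounded. Since $\varphi_i(m)=\varphi(m)+a_im$ and $\varphi(m)\ge cm^2-C$, we get $\cE_0\le C\mathsf a$.

Next, choose $\sigma_1>0$ with $\Lambda'(\sigma_1)\ge1$. For $\sigma\ge2\sigma_1$,
\[
\Lambda'(\sigma-a_i)\ge1-C(a_i-\sigma/2)_+\ge1-Ca_i^2/\sigma .
\]
Averaging over $i$ gives $\sigma^*\le C\mathsf a$, and the lower bound is symmetric. Finally, Lemma \ref{site}(iii) gives $1/s(\sigma^*-a_i)\le C(1+|\sigma^*|+|a_i|)$, so $L\le C\mathsf a$.

\begin{proof}[Proof of Theorem \ref{main}]
Split $\bar X_t-\zeta$ into $\bar X_t-\bar\eta$, $\bar\eta-\bar\xi$ and $\bar\xi-\zeta$. By \eqref{norms} and Proposition \ref{discr} at $t=0$,
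\[
\Theta(0)\le C\,\E\|\bar X_0-\zeta_0\|_{H^{-1}}^2+C\tilde\cE/N .
\]
Theorem \ref{quenched}(i) and Proposition \ref{discr} then give \eqref{mainbound} with
\[
\mathcal Y_N=C\Big(\cK+\tilde\cE+N\sup_{t\ge0}\|\eta(t)-\xi(t)\|_{-1}^2\Big).
\]
The moments of $\mathcal Y_N$ are bounded by \eqref{Kbound} and Proposition \ref{averaging}. If $a=0$, then $\eta=\xi$, $\cE_0\le\tilde\cE$, and $L$ depends only on $\psi$.
\end{proof}

\subsection{Auxiliary result: Construction of the weight}

\begin{proof}[Proof of Lemma \ref{weight}]
Choose $C_3$ with $|\Lambda_i'''|\le C_3s_i^2$, and put $P=\langle v,Av\rangle$. Differentiating \eqref{ode} gives $s_i^2\dot v_i=-(Av)_i-\Lambda_i'''v_i^2$. At an index where $|v_i|$ is maximal we have $v_i(Av)_i\ge0$. Therefore, almost everywhere,
\[
b'\le C_3b^2,\qquad F'\le-2P+C_3bF .
\]
Define $\omega$ by
\[
\omega'=1-\omega-2C_3\,\omega b,\qquad\omega(0)=0 .
\]
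Then $0<\omega\le\min(t,1)$ and $\omega'\le1$. Also $(\omega b)'\le b(1-C_3\omega b)$, so $\omega b\le1/C_3$. Moreover $(t\omega F)'\le2tF-2t\omega P$. By Lemma \ref{energy},
\begin{equation}\label{higher}
t\omega F\le\cE_0,\qquad\int_0^\infty t\omega P\,dt\le\cE_0 .
\end{equation}

Since $\sum s_i^2v_i=0$, we have $\min v_i\le0\le\max v_i$. Summing the increments of $v_i|v_i|^{1/2}$ and using the Cauchy--Schwarz inequality gives $b^3\le C\|v\|_1P$. By \eqref{stiff},
\begin{equation}\label{GN}
b^3\le CF^{1/2}(L^2+G)^{1/2}P .
\end{equation}

Fix $k\ge0$ and put $u=t-k$. The integrals in the next two displays are over $t\in[k,k+1]$. The equation for $\omega$ gives
\[
3(u^{1/4}\omega^{1/3})'\ge u^{1/4}\omega^{-2/3}(1-\omega-2C_3\omega b).
\]
Integrate this, and use \eqref{GN} and $u\le t$:
\[
\int u^{1/4}\omega^{-2/3}\le4+C\int(t\omega P)^{1/3}(tF)^{1/6}(L^2+G)^{1/6}u^{-1/4}\le C\cK^{4/3}.
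\]
The last step is H\"older's inequality with exponents $3,6,6,3$, together with \eqref{higher} and Lemma \ref{energy}. One more use of H\"older's inequality gives
\[
\int_k^{k+1}\omega^{-1/2}\le\Big(\int_k^{k+1} u^{1/4}\omega^{-2/3}\Big)^{3/4}\Big(\int_k^{k+1} u^{-3/4}\Big)^{1/4}\le C\cK .
\]

It remains to prove the pointwise bound. By Young's inequality,
\[
2(\omega^{-1/2})'=-\omega^{-3/2}+\omega^{-1/2}+2C_3\omega^{-1/2}b\le\omega^{-1/2}+C\omega^{3/2}b^3 .
\]
Fix $t_2>0$ and put $\delta=\min(t_2,1)$. By the integral bound, there is $t_1\in[t_2-\delta/2,t_2]$ with $\omega(t_1)^{-1/2}\le C\cK/\delta$. On $[t_1,t_2]$, \eqref{higher} and \eqref{GN} give $\omega^{3/2}b^3\le C\cK^2\delta^{-2}\,t\omega P$. Integrating from $t_1$ to $t_2$ gives $\omega(t_2)^{-1/2}\le C\cK^4\delta^{-2}$.
\end{proof}

\subsection{Auxiliary result: The discretization error}

\begin{proof}[Proof of Proposition \ref{discr}]
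Let $u=\tilde\varphi'(\zeta)$. For almost every $t$, both $u$ and $\zeta=\tilde\Lambda'(u)$ belong to $H^1(\T)$. Let $u^N$ and $\zeta^N$ be the vectors of their values at the nodes $i/N$. Testing \eqref{pde} against $\mathsf h_i$ gives $\partial_t\hat\zeta=-Au^N$. By monotonicity of $\tilde\varphi'$, we have $\langle\xi-\zeta^N,\varsigma-u^N\rangle\ge0$. Hence
\[
\frac12\frac d{dt}\|\xi-\hat\zeta\|_{-1}^2=-\langle\xi-\hat\zeta,\varsigma-u^N\rangle\le\|\hat\zeta-\zeta^N\|_2\,\|\varsigma-u^N\|_2 .
\]
The first factor is at most $CN^{-1}\|\partial_\theta u\|_{L^2}$, because $\tilde\Lambda'$ is Lipschitz. Since $\zeta$ has mean zero, $u$ takes the value $\varsigma^*$. So the second factor is at most $\tilde G^{1/2}+\|\partial_\theta u\|_{L^2}$. Integrating in time with Lemma \ref{energy} and (B6) gives $\|\xi-\hat\zeta\|_{-1}^2\le C\tilde\cE/N$.

Finally, testing against $H^1$ functions shows that the step function of $\hat\zeta$ is within $CN^{-1}\|\zeta\|_{L^2}$ of $\zeta$ in $H^{-1}$. Since $\tilde\varphi''\ge c$, we have $\|\zeta\|_{L^2}^2\le C\tilde\cE$.
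\end{proof}

\subsection{Auxiliary result: Averaging the random field}

\begin{proof}[Proof of Proposition \ref{averaging}]
Let $[\,\cdot\,]_q$ be the $L^q$ norm with respect to the field, for $q\ge2$. In this proof, constants may depend on $q$, $\psi$, $\tilde\cE$ and the law of $a$.

\smallskip
\textbf{Step 1}: \emph{The corrector.} Put $\eps_i=\Lambda'(\varsigma_i-a_i)-\xi_i$. As $\xi$ is deterministic, these variables are independent and centered. By Lemma \ref{site}(iii), the ratio $s(\sigma-a)/s(\sigma)$ and its inverse are at most $1+C|a|$. Hence
\begin{equation}\label{avvar}
[\Lambda''(\sigma-a)]_q\asymp\tilde\Lambda''(\sigma)\asymp s(\sigma)^2\ge c(1+|\sigma|)^{-2}.
\end{equation}
Since $\Lambda'$ is Lipschitz, $[\eps_i]_q\le C$. By \eqref{avvar}, $[\dot\eps_i]_q\le C|\dot\xi_i|$.

For rough data, $\|\dot\xi\|_2$ need not be integrable at $t=0$ uniformly in $N$. We therefore use only the high frequencies of $\eps$ as a corrector. Let $\ell(t)=\log(e/t)^{-3/2}$ for $t\le1$, and $\ell(t)=1$ for $t\ge1$. Set
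\[
\Pi=(1+\ell^2A)^{-1},\qquad\eps^{\rm lo}=\Pi\eps,\qquad\eps^{\rm hi}=\eps-\eps^{\rm lo}\in\X .
\]
By translation invariance and \eqref{eigen}, both $|\Pi_{ij}|$ and $\sum_j\Pi_{ij}^2$ are at most $\Pi_{ii}\le C/(N\ell)$. For the same reasons, each column of $1-\Pi$ has squared $\|\cdot\|_{-1}$ norm at most $C\ell/N^2$.

For independent centered $f_j$ and vectors $u_j$ in a Hilbert space, the Marcinkiewicz--Zygmund inequality gives $[\,\|\sum f_ju_j\|\,]_q^2\le C\sum[f_j]_q^2\|u_j\|^2$. Since $\partial_t\eps^{\rm hi}=(1-\Pi)\dot\eps+2(\dot\ell/\ell)\Pi(1-\Pi)\eps$, we get
\begin{equation}\label{MZ}
[\eps_i^{\rm lo}]_q^2\le\frac C{N\ell},\qquad\big[\|\partial_t\eps^{\rm hi}\|_{-1}\big]_q\le\frac C{\sqrt N}\Big(\sqrt{\ell\tilde F}+\frac{\dot\ell}{\sqrt\ell}\Big).
\end{equation}
The last bracket has bounded integral over $(0,\infty)$. This follows from Lemma \ref{energy}, the Cauchy--Schwarz inequality and $\int_0^1\ell\,dt/t<\infty$. Thus
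\[
\Xi:=\int_0^\infty\|\partial_t\eps^{\rm hi}\|_{-1}dt\qquad\text{satisfies}\qquad[\Xi]_q\le CN^{-1/2}.
\]
Since $\eps^{\rm hi}(0+)=0$, we also have $\sup_t\|\eps^{\rm hi}\|_{-1}\le\Xi$.

\smallskip
\textbf{Step 2}: \emph{Energy estimate.} Put $u=\eta-\xi-\eps^{\rm hi}$, $\phi=\sigma-\varsigma$ and $d=u-\eps^{\rm lo}$. Then $d_i=\Lambda'(\sigma_i-a_i)-\Lambda'(\varsigma_i-a_i)$, and
\[
\frac12\frac d{dt}\|u\|_{-1}^2\le-\langle d,\phi\rangle-\langle\eps^{\rm lo},\phi\rangle+\|u\|_{-1}\|\partial_t\eps^{\rm hi}\|_{-1}.
\]
Write $\hat s_i=s(\varsigma_i-a_i)$. As $s$ is bounded and $1/s$ is Lipschitz,
\[
d_i\phi_i\ge cd_i^2,\qquad d_i\phi_i\ge\frac{\hat s_i^2\phi_i^2}{1+C\hat s_i|\phi_i|}.
\]
The second bound gives $|\eps_i^{\rm lo}\phi_i|\le\frac12d_i\phi_i+C(\eps_i^{\rm lo})^2(\hat s_i^{-2}+\hat s_i^{-1}|\phi_i|)$. The first gives $\langle d,\phi\rangle\ge c\|u\|_{-1}^2-C\|\eps^{\rm lo}\|_2^2$. Since $\hat s_i^{-1}\le C(1+|a_i|)(1+|\varsigma_i|)$, we arrive at
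\[
\frac d{dt}\|u\|_{-1}^2\le-c\|u\|_{-1}^2+2\|u\|_{-1}\|\partial_t\eps^{\rm hi}\|_{-1}+CYZ,
\]
where
\[
Y=\frac1N\sum_i(\eps_i^{\rm lo})^2(1+|a_i|)^2(1+|\varsigma_i|),\qquad Z=1+\|\sigma\|_\infty+\|\varsigma\|_\infty .
\]
By Lemma \ref{energy} and \eqref{Kbound}, $\int_0^1Z^2dt+\sup_{t\ge1}Z^2\le C\mathsf a^2$. Since $u(0+)=0$, Gronwall's lemma and Young's inequality give
\begin{equation}\label{ubound}
\sup_{t\ge0}\|\eta-\xi\|_{-1}^2\le C\,\Xi^2+C\mathsf a\Big(\int_0^1Y^2dt\Big)^{1/2}+C\mathsf a\sup_{t\ge1}Y .
\end{equation}

\smallskip
\textbf{Step 3}: \emph{Moments of $Y$.} We claim that, for $t\le1$,
\begin{equation}\label{L1}
\|\varsigma\|_1\le C\big(t^{-1/4}+\ell\,\tilde G^{1/2}\big).
\end{equation}
By \eqref{avvar}, at a site where $|\varsigma_i-\varsigma^*|>t^{-1/4}$ we have
\[
\tilde\varphi(\xi_i)-\tilde\varphi(0)-\varsigma^*\xi_i=\int_{\varsigma^*}^{\varsigma_i}(r-\varsigma^*)\tilde\Lambda''(r)\,dr\ge c\log(e/t).
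\]
The left side is nonnegative at all sites, and its average is at most $\tilde\cE$. So the proportion $\delta$ of such sites is at most $C/\log(e/t)$. Each of the two functions $(\pm(\varsigma-\varsigma^*)-t^{-1/4})_+$ vanishes somewhere and is supported on at most $\delta N$ sites. Its maximum is therefore at most $(\delta\tilde G)^{1/2}$, and its $\|\cdot\|_1$ norm is at most $\delta^{3/2}\tilde G^{1/2}\le C\ell\tilde G^{1/2}$. This proves \eqref{L1}.

By \eqref{MZ}, \eqref{L1} and H\"older's inequality, $[Y]_q\le CN^{-1}(t^{-1/4}\ell^{-1}+\tilde G^{1/2})$ on $(0,1]$. Minkowski's inequality and Lemma \ref{energy} then give
\[
\Big[\Big(\int_0^1Y^2dt\Big)^{1/2}\Big]_q\le\frac CN .
\]

For $t\ge1$ we have $\|\varsigma\|_\infty\le C$ and $|\Pi_{ij}|\le C/N$. Therefore
\[
\Big[\sup_{t\ge1}|\eps_i^{\rm lo}|\Big]_q\le[\eps_i^{\rm lo}(1)]_q+\int_1^\infty[(\Pi\dot\eps)_i]_q\,dt\le\frac C{\sqrt N}\Big(1+\int_1^\infty\tilde F^{1/2}dt\Big)\le\frac C{\sqrt N}.
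\]
Thus $[\sup_{t\ge1}Y]_q\le C/N$. All moments of $\mathsf a$ are bounded, so \eqref{ubound} proves the proposition.
\end{proof}

\appendix

\section{Proof of the single-site estimates}

\begin{proof}[Proof of Lemma \ref{site}]
We drop the index $i$. Write $U=V+W$, where $V''\ge\lambda$, $e^{-V}$ is a probability density, and $|W|,|W'|\le2\kappa$.

(i) The densities $e^{-U}$ and $e^{-V}$ are comparable. Hence the mean $m_0$ and the variance $s_0^2$ of $e^{-V}$ satisfy $s_0\asymp s$ and $|m_0|\le Cs$. The Brascamp--Lieb inequality gives $s_0^2\le1/\lambda$. A log-concave density on $\R$ with this mean and variance is at most $Cs_0^{-1}e^{-c|z-m_0|/s_0}$. This proves (i).

(ii) By (i) and H\"older's inequality, $\int z_+e^{-U}=\int z_-e^{-U}\ge cs$. Using (i) again, each of the intervals $[-Cs,-cs]$ and $[cs,Cs]$ contains a point where $e^{-V}\ge c/s$. By convexity and (i), $|V-\log s|\le C$ on $[-cs,cs]$. Hence $|V'(0)|\le C/s$ and $V(z)-V(0)\ge c|z|/s-C$. Together with $V''\ge\lambda$, this gives
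\[
V'\ge-C/s\ \text{ on }[0,\infty),\qquad V'(z)\ge c\max(1/s,z)\ \text{ for }z\ge Cs .
\]
Let $z\ge0$ and $\gamma=\max(c/s,V'(z))$. For $u\ge z$ we have $V(u)-V(z)\ge\gamma(u-z)-C$. Therefore
\[
0<\tau(z)\le C\int_z^\infty ue^{-\gamma(u-z)}du\le C\,\frac{s+z}\gamma .
\]
Moreover $\gamma\ge c/s$, $\gamma\ge c(s+z)$ and $|U'(z)|\le C\gamma$. Since $\tau'=U'\tau-z$, these three bounds give the three estimates in (ii). The case $z<0$ is symmetric, because $e^{-U}$ has mean zero.

(iii) Apply (i) and (ii) to the tilted measure $\pi_\sigma$ proportional to $e^{\sigma x-\psi}$, after centering. Its third central moment is $\Lambda'''$, so $|\Lambda'''|\le Cs^3$. The Lipschitz bounds follow from $(1/s)'=-\Lambda'''/(2s^3)$ and $s\le C$. Finally, if $\tau_\sigma$ is the Stein kernel of $\pi_\sigma$, then
\[
\partial_\sigma\pi_\sigma=(x-m(\sigma))\pi_\sigma=-\partial_x(\tau_\sigma\pi_\sigma).
\]
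So the $W_2$ speed of $\sigma\mapsto\pi_\sigma$ is at most $\|\tau_\sigma\|_{L^2(\pi_\sigma)}\le Cs^2=Cm'(\sigma)$.
\end{proof}

\section{Some classical results}

\noindent\textbf{(B1) Criteria for the LSI} [BGL]. A probability measure whose potential has Hessian at least $\lambda$ satisfies an LSI with constant $1/(2\lambda)$. Adding a bounded function $W$ to the potential multiplies the constant by at most $e^{\sup W-\inf W}$. The constant of a product is the largest constant of its factors.

\medskip\noindent\textbf{(B2) Talagrand's inequality} [OV]. An LSI with constant $C$ implies $W_2^2(\rho,\mu)\le4C\Ent(\rho|\mu)$ for all $\rho$.

\medskip\noindent\textbf{(B3) Densities of sums} [BC, Theorem 1]. If independent real random variables have densities bounded by $M_1,\dots,M_n$, their sum has a density bounded by $\sqrt e\,(\sum M_i^{-2})^{-1/2}$.

\medskip\noindent\textbf{(B4) Displacement convexity} [Co], [AGS, Section 10.4]. Let $\rho,\pi$ be probability densities on a Euclidean space, with finite second moments and $\sqrt\rho\in H^1$. If $z\mapsto z+\Delta(z)$ is the optimal map from $\rho$ to $\pi$, then
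\[
\int\pi\log\pi\ge\int\rho\log\rho+\int\Delta\cdot\nabla\rho .
\]

\medskip\noindent\textbf{(B5) The Fokker--Planck equation} [AGS, Chapters 4 and 11]. The Hessian of $H$ is bounded below. Hence $\rho_t$ is the gradient flow of $\Ent(\cdot|\mu)$ for the Wasserstein distance built on the metric $A^{-1}$. In particular, $t\mapsto\rho_t$ is $W_2$-continuous on $[0,\infty)$. The function $\Ent(\rho_t|\mu)$ is finite and locally absolutely continuous on $(0,\infty)$. Its derivative is $-\int\nabla\log f_t\cdot A\nabla\log f_t\,d\rho_t$, where $\rho_t=f_t\mu$. For $t\le1$ and every $\pi$,
\[
\Ent(\rho_t|\mu)\le\Ent(\pi|\mu)+C(N)\,W_2^2(\rho_0,\pi)/t .
\]
Taking $\pi$ of finite entropy and close to $\rho_0$ shows that $t\Ent(\rho_t|\mu)\to0$ as $t\to0$.

\medskip\noindent\textbf{(B6) The limit equation} [Br]. Let $\zeta_0$ have mean zero and finite free energy. There is a unique distributional solution $\zeta\in C([0,\infty);H^{-1})$ of \eqref{pde} with $\tilde\varphi'(\zeta)\in L^2(0,T;H^1)$ for all $T$. It is the $H^{-1}$ gradient flow of the free energy, and
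\[
\int_\T\tilde\varphi(\zeta(t))\,d\theta+\int_0^t\|\partial_\theta\tilde\varphi'(\zeta(r))\|_{L^2}^2\,dr\le\int_\T\tilde\varphi(\zeta_0)\,d\theta .
\]

\bigskip
\noindent\textbf{Bibliography}

\begin{itemize}
\item{} [AD] S. Armstrong and P. Dario, Quantitative hydrodynamic limits of the Langevin dynamics for gradient interface models, arXiv:2203.14926.
\item{} [AGS] L. Ambrosio, N. Gigli and G. Savar\'e, \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed., Birkh\"auser, 2008.
\item{} [BBD] R. Bauerschmidt, T. Bodineau and B. Dagallier, Stochastic dynamics and the Polchinski equation: an introduction, arXiv:2307.07619.
\item{} [BC] S. G. Bobkov and G. P. Chistyakov, Bounds on the maximum of the density for sums of independent random variables, \emph{J. Math. Sci.} \textbf{199} (2014), 100--106.
\item{} [BGL] D. Bakry, I. Gentil and M. Ledoux, \emph{Analysis and Geometry of Markov Diffusion Operators}, Springer, 2014.
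\item{} [BM] F. Barthe and E. Milman, Transference principles for log-Sobolev and spectral-gap with applications to conservative spin systems, \emph{Comm. Math. Phys.} \textbf{323} (2013), 575--625.
\item{} [Br] H. Brezis, Monotonicity methods in Hilbert spaces and some applications to nonlinear partial differential equations, in \emph{Contributions to Nonlinear Functional Analysis}, Academic Press, 1971, 101--156.
\item{} [CE] Y. Chen and R. Eldan, Localization schemes: a framework for proving mixing bounds for Markov chains, arXiv:2203.04163.
\item{} [Co] D. Cordero-Erausquin, Some applications of mass transport to Gaussian-type inequalities, \emph{Arch. Ration. Mech. Anal.} \textbf{161} (2002), 257--269.
\item{} [CY] C. C. Chang and H. T. Yau, Fluctuations of one-dimensional Ginzburg--Landau models in nonequilibrium, \emph{Comm. Math. Phys.} \textbf{145} (1992), 209--234.
\item{} [DMOW] D. Dizdar, G. Menz, F. Otto and T. Wu, A quantitative hydrodynamic limit of the Kawasaki dynamics, \emph{Electron. J. Probab.} \textbf{29} (2024), 1--57. The rate quoted above is Theorem 2.7 of arXiv:1807.09850.
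\item{} [E] R. Eldan, Thin shell implies spectral gap up to polylog via a stochastic localization scheme, \emph{Geom. Funct. Anal.} \textbf{23} (2013), 532--569.
\item{} [F] M. Fathi, A two-scale approach to the hydrodynamic limit, part II: local Gibbs behavior, arXiv:1210.7431.
\item{} [FM] M. Fathi and G. Menz, Hydrodynamic limit for conservative spin systems with super-quadratic, partially inhomogeneous single-site potential, arXiv:1405.3327.
\item{} [GOVW] N. Grunewald, F. Otto, C. Villani and M. G. Westdickenberg, A two-scale approach to logarithmic Sobolev inequalities and the hydrodynamic limit, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{45} (2009), 302--351.
\item{} [GPV] M. Z. Guo, G. C. Papanicolaou and S. R. S. Varadhan, Nonlinear diffusion limit for a system with nearest neighbor interactions, \emph{Comm. Math. Phys.} \textbf{118} (1988), 31--59.
\item{} [JM] M. Jara and O. Menezes, Non-equilibrium fluctuations of interacting particle systems, arXiv:1810.09526.
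\item{} [LPY] C. Landim, G. Panizo and H. T. Yau, Spectral gap and logarithmic Sobolev inequality for unbounded conservative spin systems, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{38} (2002), 739--777.
\item{} [LS] C. Landim and S. Sethuraman, Non-equilibrium fluctuations of gradient exclusion processes in dimension $d\le3$, arXiv:2609.37897.
\item{} [M] G. Menz, LSI for Kawasaki dynamics with weak interaction, \emph{Comm. Math. Phys.} \textbf{307} (2011), 817--860.
\item{} [MM] A. Menegaki and C. Mouhot, A consistence-stability approach to hydrodynamic limit of interacting particle systems on lattices, \emph{S\'eminaire Laurent Schwartz} (2021--2022), Exp. VII; arXiv:2212.00079.
\item{} [MO] G. Menz and F. Otto, Uniform logarithmic Sobolev inequalities for conservative spin systems with super-quadratic single-site potential, \emph{Ann. Probab.} \textbf{41} (2013), 2182--2224.
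\item{} [NV] I. Nourdin and F. Viens, Density formula and concentration inequalities with Malliavin calculus, \emph{Electron. J. Probab.} \textbf{14} (2009), 2287--2309.
\item{} [OV] F. Otto and C. Villani, Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality, \emph{J. Funct. Anal.} \textbf{173} (2000), 361--400.
\item{} [Y] H. T. Yau, Relative entropy and hydrodynamics of Ginzburg--Landau models, \emph{Lett. Math. Phys.} \textbf{22} (1991), 63--80.
\end{itemize}

\end{document}
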